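\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\O{\mathcal{O}}
\def\F{\mathbb{F}}
\def\Zp{\mathbb{Z}_p}
\def\SL{{\rm SL}(2,p^n)}
\def\GL{{\rm GL}(2,p^n)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diag}{diag}

\makeatletter
\def\ps@pprintTitle{%
\let\@oddhead\@empty
\let\@evenhead\@empty
\def\@oddfoot{\reset@font\hfil\thepage\hfil}
\let\@evenfoot\@oddfoot
}
\makeatother

\begin{document}

\begin{frontmatter}

\title{A direct proof of the strengthened Brou\'{e} conjecture for ${\rm SL}(2,p^n)$ and ${\rm GL}(2,p^n)$}
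\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang, Li and Zhang that the $p$-blocks of ${\rm SL}(2,p^n)$ and ${\rm GL}(2,p^n)$ are splendidly Rickard equivalent to their Brauer correspondents over every complete discrete valuation ring of residue characteristic $p$. A single complex, built over $\F_p$ by taking cones, serves all blocks of positive defect. The derived equivalences of Okuyama and Yoshii are not assumed.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s1}

We fix a prime $p$ and a power $q=p^n$ with $n\geq 1$. The symbol $\O$ stands for a field $k$ of characteristic $p$, or for a complete discrete valuation ring with residue field $k$. No splitting assumption is made on $k$. Brou\'{e}'s conjecture \cite{Broue}, in the form given to it by Rickard \cite{Rickard}, predicts a splendid Rickard equivalence between a block with abelian defect group and its Brauer correspondent when the coefficient ring is large enough. Kessar and Linckelmann \cite{KL} proposed that the condition on the coefficient ring can be dropped. For the $p$-blocks of $\SL$ and $\GL$ this was proved by Huang, Li and Zhang \cite{HLZ}. The purpose of this paper is to give a simpler proof.

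We recall the terminology. Modules are finitely generated, and complexes are bounded cochain complexes. Let $G$ be a finite group. For a $p$-subgroup $P$, the Brauer map $\Br_P:(\O G)^P\to kC_G(P)$ deletes the terms outside $C_G(P)$ and reduces the coefficients to $k$. A {\it defect group} of a block $b$ of $\O G$ is a $p$-subgroup $P$ which is maximal subject to $\Br_P(b)\neq0$. The {\it Brauer correspondent} of $b$ is then the block $c$ of $\O H$, where $H:=N_G(P)$, with $\Br_P(c)=\Br_P(b)$.

Let $X$ be a complex of $(\O Gb,\O Hc)$-bimodules whose terms are projective on each side, and let $X^*$ be its $\O$-dual. Then $X$ is a {\it Rickard complex} if $X\otimes_{\O H}X^*$ and $X^*\otimes_{\O G}X$ are isomorphic to $\O Gb$ and $\O Hc$ respectively, up to contractible direct summands. As usual, $X$ is called {\it splendid} if its terms are direct sums of direct summands of the bimodules $\O G\otimes_{\O Q}\O H$ with $Q\leq P$.

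We prove the following theorem, which is \cite[Theorem 1.1]{HLZ} when $G$ is $\SL$ or $\GL$.

\begin{theorem}\label{main}
Let $\SL\leq G\leq\GL$. For every block $b$ of $\O G$ there is a splendid Rickard equivalence between $\O Gb$ and the algebra of its Brauer correspondent.
\end{theorem}

From now on $G$ is as in Theorem \ref{main}. We write $H$, $P$ and $T$ for its subgroups of upper triangular, upper unitriangular and diagonal matrices. Thus $P$ is a Sylow $p$-subgroup and $H=N_G(P)=P\rtimes T$. Theorem \ref{main} is a formal consequence of the next statement, which involves neither blocks nor extension fields.

\begin{theorem}\label{main2}
There is a complex $X$ of $(\F_pG,\F_pH)$-bimodules with the following properties.

\noindent{\rm (1)}. As a graded bimodule, $X$ is the direct sum of $\F_pG$, placed in degree $0$, and projective bimodules.

\noindent{\rm (2)}. The map from $\F_pH$ to the endomorphism complex $\End_{\F_pG}(X)$, given by right multiplication, is a quasi-isomorphism.
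\end{theorem}

Over an algebraically closed field, the derived equivalences for $\SL$ are due to Chuang \cite{Chuang} and Holloway \cite{Holloway} for $n=2$, and to Okuyama \cite{Oku} and Yoshii \cite{Yo} in general. Their construction passes through a chain of intermediate algebras, each the endomorphism ring of a tilting complex over the previous one, and follows the simple and projective modules along the chain. Wong \cite{Wong} gives an account of it and relates it to perverse equivalences; see also \cite{CR} for its invariance and splendidness. Marcus \cite{Marcus} extended Okuyama's equivalence to $\GL$ by means of group graded algebras. The proof in \cite{HLZ} starts from the results of Okuyama, Yoshii and Marcus. It descends the whole chain to $\F_p$, does the same for the graded version, and then matches the blocks of $\GL$ by a separate argument.

Two ideas in our proof come from this earlier work. One is Rouquier's idea \cite{Rou} of correcting the induction bimodule by projective bimodules. The other is Okuyama's idea of treating the characters of $T$ one signed Frobenius orbit at a time, beginning with the smallest. The dimensions computed in Section \ref{s5} also match those in his conditions on projective modules, as presented in \cite[Section 2]{Wong}.

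The difference lies in how each correction is found. We take it to be the kernel of the counit $X\otimes_{\F_pH}V\to V$, where $X$ is the complex constructed so far and $V$ is a small semisimple $\F_pG$-module. The homomorphisms from and to this kernel can be read off by adjunction. As a result there are no intermediate algebras, and we need neither the Morita theory of derived categories nor a description of the projective modules or the blocks of $G$. The complex is defined over $\F_p$ and splendid by construction, and $\SL$ and $\GL$ are treated together.

Section \ref{s2} deduces Theorem \ref{main} from Theorem \ref{main2}. Sections \ref{s3} and \ref{s4} contain preparations, and Theorem \ref{main2} is proved in Section \ref{s5}. We use only standard facts on modules, blocks and symmetric algebras, for which \cite{Lin} is a general reference.

\section{Coefficient rings and block idempotents}\label{s2}

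Put $w:=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. The Bruhat decomposition reads
\[
G=H\sqcup HwH,\qquad H\cap wHw^{-1}=T,\qquad |G:H|=q+1 .
\]
Let $A:=\O G$ and $B:=\O H$. We call a complex $X$ of $(A,B)$-bimodules {\it admissible} if it is given with a decomposition $X=A\oplus R$ of graded bimodules, where $A$ lies in degree $0$ and the terms of $R$ are projective bimodules. The differential need not respect this decomposition.

When applied to complexes, $\Hom$ and $\End$ denote total Hom complexes. Right multiplication gives a map $\eta:B\to\End_A(X)$ of complexes of $(B,B)$-bimodules. We denote its cokernel by $D(X)$.

\begin{lemma}\label{unit}
Let $X$ be admissible.

\noindent{\rm (1)}. The map $\eta$ is split injective in each degree, and the terms of $D(X)$ are projective $(B,B)$-bimodules.

\noindent{\rm (2)}. If $D(X)$ is acyclic, then $\eta$ is a homotopy equivalence. In this case the cohomology of $\End_{A\otimes B^{\rm op}}(X)$ is the centre ${\rm Z}(B)$, concentrated in degree $0$.
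\end{lemma}

\noindent{\it Proof.} (1). As a graded bimodule, $\End_A(X)$ is the direct sum of
\[
\End_A(A)=B\oplus\O[HwH],\qquad \Hom_A(A,R),\qquad \Hom_A(R,A),\qquad \Hom_A(R,R).
\]
Projection onto $B$ is left inverse to $\eta$. The bimodule $\O[HwH]$ is projective, because $H\times H$ acts transitively on $HwH$ with stabiliser isomorphic to the $p'$-group $T$. The last three summands are projective because $R$ is.

(2). A bounded acyclic complex of projectives is contractible, so (1) gives the first claim. For the second, apply $\Hom_{B\otimes B^{\rm op}}(B,-)$ to $\eta$. $\hfill\square$

\medskip The next lemma and the last part of the proof that follows it are arguments of Rickard \cite[Theorems 5.2 and 2.1]{Rickard}. We include them to show that they need no assumption on $k$.

\begin{lemma}\label{lifting}
Suppose that there is an admissible complex $\bar X$ over $\F_p$ with $D(\bar X)$ acyclic. Then there is an admissible complex $X$ over $\O$ with $D(X)$ acyclic.
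\end{lemma}

\noindent{\it Proof.} Lift the terms of $\bar X$ to obtain a graded bimodule $X=\Zp G\oplus R$ with $R$ projective. Let $\mathcal E$ be the graded algebra of bimodule endomorphisms of $X$. The terms of $X$ are direct summands of permutation modules for $G\times H$, so $\mathcal E/p\mathcal E$ is the graded algebra of bimodule endomorphisms of $\bar X$. Choose $\partial_1\in\mathcal E^1$ lifting the differential of $\bar X$.

Suppose that $\partial_r$ is a lift with $\partial_r^2=p^rx$, where $x\in\mathcal E^2$. Then $x$ commutes with $\partial_r$, so it reduces to a $2$-cocycle modulo $p$. By Lemma \ref{unit} (2), there is $y\in\mathcal E^1$ with $x\equiv\partial_ry+y\partial_r\pmod p$. The square of $\partial_{r+1}:=\partial_r-p^ry$ is divisible by $p^{r+1}$. Hence the limit of the $\partial_r$ makes $X$ an admissible complex over $\Zp$ lifting $\bar X$.

The reduction of $D(X)$ is $D(\bar X)$. So $D(X)$ is acyclic by Nakayama's lemma, and hence contractible. Now extend scalars along the canonical map $\Zp\to\O$. $\hfill\square$

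\medskip\noindent{\it Proof of Theorem \ref{main}, assuming Theorem \ref{main2}.} Let $Q\leq P$ be a defect group of $b$. If $Q=1$, then $b$ is its own Brauer correspondent and there is nothing to prove. Otherwise $C_G(Q)=C_G(P)$, since all non-trivial elements of $P$ have the same centraliser in $G$. Then $\Br_P(b)=\Br_Q(b)\neq0$, so $Q=P$.

Let $c\in B$ be the Brauer correspondent of $b$, and let $X$ be as in Lemma \ref{lifting}. We show that $Y:=bXc$ is a splendid Rickard complex. The condition on its terms holds because $A$ is a direct summand of $A\otimes_{\O P}B$ and $R$ is projective.

First, $Y$ is not contractible. If it were, the sum of its even terms would be isomorphic to the sum of its odd terms, and $bAc$ would be a projective bimodule. The element $bc$ would then be a trace from $1$ to $P$ for the conjugation action. This contradicts $\Br_P(bc)=\Br_P(b)\neq0$.

By Lemma \ref{unit} (2), the endomorphism ring of $Xc$ in the homotopy category of bimodules is the local ring ${\rm Z}(Bc)$. Since $Xc=Y\oplus(1-b)Xc$, the second summand is contractible. Therefore
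\[
\eta:Bc\longrightarrow\End_A(Y)\cong Y^*\otimes_AY
\]
is a homotopy equivalence. As $Bc$ is concentrated in one degree, $\eta$ is split injective with contractible complement.

It remains to treat $Y\otimes_BY^*$. The algebras $Ab$ and $Bc$ are symmetric, so $Y^*\otimes_A-$ is both right and left adjoint to $Y\otimes_B-$. The first adjunction has unit $\eta$ and counit $\varepsilon:Y\otimes_BY^*\to Ab$. The second has unit $\eta':Ab\to Y\otimes_BY^*$ and counit $\varepsilon':Y^*\otimes_AY\to Bc$. Since $\eta$ is a homotopy equivalence, $Y\otimes_B-$ is fully faithful on homotopy categories of bimodules, and so $\varepsilon'$ is a homotopy equivalence too. By the triangle identities, so are $\varepsilon\otimes_AY$ and $\eta'\otimes_AY$.

Thus $z:=\varepsilon\eta'\in{\rm Z}(Ab)$ acts on $Y$ as a homotopy equivalence. If $z$ were not a unit of the local ring ${\rm Z}(Ab)$, a power of $z$ would lie in $J(\O){\rm Z}(Ab)$, and $z$ could not induce a unit of ${\rm Z}(Bc)$. So $z$ is a unit, and $Y\otimes_BY^*\cong Ab\oplus K$ with $K:=\ker\varepsilon$. Now $K\otimes_AY$ is contractible, because $\varepsilon\otimes_AY$ is a homotopy equivalence. Hence $K\otimes_AY\otimes_BY^*$ is contractible, and so is its direct summand $K$. $\hfill\square$

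\section{A numerical criterion}\label{s3}

For the rest of the paper $A:=\F_pG$ and $B:=\F_pH$. We write $\Ind$ and $\Res$ for induction and restriction between $H$ and $G$, and dimensions are taken over $\F_p$ unless another field is in use. For complexes $Z$, $Z'$ of $A$-modules put
\[
[Z,Z']:=H^0\Hom_A(Z,Z'),\qquad h(Z,Z'):=\sum_i\dim H^i\Hom_A(Z,Z').
\]
Since $A$ is symmetric, for every complex $U$ of projective $A$-modules there is an isomorphism of complexes
\begin{equation}\label{duality}
\Hom_A(Z,U)\cong\Hom_A(U,Z)^*,
\end{equation}
natural in $Z$. The same holds for $B$.

An admissible complex $X$ gives a functor $\Phi:=X\otimes_B-$ with right adjoint $\Psi:=\Hom_A(X,-)$. Write $D:=D(X)$. By Lemma \ref{unit} (1), for every $B$-module $Y$ the unit of adjunction lies in a degreewise split exact sequence
\begin{equation}\label{defect}
0\to Y\to\Psi\Phi Y\to D\otimes_BY\to0,
\end{equation}
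and $D\otimes_BY$ is a complex of projective $B$-modules. The functor $D\otimes_B-$ is exact. Hence if $D\otimes_BY'$ is acyclic for all composition factors $Y'$ of $Y$, then $D\otimes_BY$ is acyclic.

\begin{lemma}\label{criterion}
Let $Y'$ be a simple $B$-module. Then
\[
h(\Phi Y,\Phi Y')\geq\dim\Hom_B(Y,Y')
\]
for every simple $B$-module $Y$. Equality holds for all simple $Y$ if and only if $D\otimes_BY'$ is acyclic.
\end{lemma}

\noindent{\it Proof.} From (\ref{defect}) we get an exact sequence of complexes
\[
0\to\Hom_B(Y,Y')\to\Hom_A(\Phi Y,\Phi Y')\to\Hom_B(Y,D\otimes_BY')\to0 .
\]
The complex $\Phi Y$ is not contractible. Otherwise, comparing even and odd terms, $\Ind Y$ would be projective, whereas its restriction has the summand $Y$ on which $P$ acts trivially. Since a non-zero map $Y\to Y'$ is an isomorphism, the first arrow is injective on cohomology. So the difference between the two sides of the inequality is the total dimension of the cohomology of $\Hom_B(Y,D\otimes_BY')$.

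The terms of $D\otimes_BY'$ are injective, so $\Hom_B(-,D\otimes_BY')$ is exact. It therefore takes all simple modules to acyclic complexes if and only if it takes $B$ to an acyclic complex. $\hfill\square$

\begin{lemma}\label{cone}
Let $u:U\to M$ be a chain map from a complex of projective $A$-modules to an $A$-module, and let $C:=\cone(u)$. Suppose that $\Hom_A(U,U)$ and $\Hom_A(U,M)$ have cohomology only in degree $0$, and that $u_*:[U,U]\to[U,M]$ is surjective. Then
\[
h(C,C)=\dim[U,U]+\dim[M,M]-2\dim[U,M].
\]
\end{lemma}

\noindent{\it Proof.} The complex $\Hom_A(C,C)$ is filtered, with factors
\[
\Hom_A(M,U)[1],\qquad \Hom_A(U,U)\oplus\Hom_A(M,M),\qquad \Hom_A(U,M)[-1].
\]
By the hypothesis and (\ref{duality}), the four Hom complexes have cohomology only in degree $0$. So the cohomology of $\Hom_A(C,C)$ is that of the three-term complex
\[
[M,U]\to[U,U]\oplus[M,M]\to[U,M],
\]
whose maps are given, up to signs, by composition with $u$. The second map is surjective because $u_*$ is. The first is injective, because its component $u^*:[M,U]\to[U,U]$ is the transpose of $u_*$ under (\ref{duality}). Finally, $\dim[M,U]=\dim[U,M]$. $\hfill\square$

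\section{Representation theory of $\SL$ and $\GL$}\label{s4}

\subsection{Simple $B$-modules and their levels}

Let $S:=\F_pT$. This commutative semisimple algebra is a subalgebra of $B$ and is also the quotient $B/J(B)$. For an idempotent $e\in S$ we regard $Se$ as a $(B,S)$-bimodule. The simple $B$-modules are the $Se$ with $e$ primitive. The module $Be$ is the projective cover and the injective hull of $Se$, so
\begin{equation}\label{hull}
\dim\Hom_B(Y,Be)=\dim eY
\end{equation}
for every $B$-module $Y$. Put $\bar e:=wew^{-1}$. The Bruhat decomposition gives
\begin{equation}\label{mackey}
\Res\Ind Se\cong Se\oplus B\bar e .
\end{equation}

Let $\chi:T\to\F_q^\times$ be a character, and define $a(\chi)\in\mathbb Z/(q-1)$ by $\chi(\diag(t,t^{-1}))=t^{a(\chi)}$. The {\it level} of $\chi$ is
\[
\min\{\,|r|~:~r\in\mathbb Z,~ r\equiv p^ja(\chi)\!\!\pmod{q-1}\text{ for some }j\geq0\,\}.
\]
It is at most $(q-1)/2$. The characters $\chi$, $\chi^p$ and ${}^w\chi$ have the same level, since $a({}^w\chi)=-a(\chi)$. The simple $B$-modules correspond to the orbits of $\chi\mapsto\chi^p$, so each of them has a level.

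Fix an integer $m$ which occurs as a level. Let $f\in S$ be the idempotent belonging to the set of all $\chi$ such that $a(\chi)\equiv-p^jm$ for some $j$. It has coefficients in $\F_p$ because this set is stable under $\chi\mapsto\chi^p$. Put
\[
E:=Sf,\qquad\bar E:=S\bar f,\qquad M:=\Ind E,\qquad\bar M:=\Ind\bar E .
\]
Either $f=\bar f$ or $f\bar f=0$. The simple $B$-modules of level $m$ are those which occur in $E$ or in $\bar E$.

\subsection{The modules $V$ and $W$}

The next lemma is a form of the classical highest weight description of the simple modules of $G$. We prove what we need.

\begin{lemma}\label{V}
There is an $(A,S)$-bimodule $V=Vf$ and a surjection $\pi:V\to E$ of $(B,S)$-bimodules whose kernel $N$ has the following properties.

\noindent{\rm (1)}. If $m=0$, then $N=0$.

\noindent{\rm (2)}. If $m>0$, then $\soc_BV\cong\bar E$ is contained in $N$, and all composition factors of $N/\soc_BV$ have level less than $m$. Moreover, $N$ generates $V$ as an $A$-module.

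\noindent{\rm (3)}. $\End_B(V)=\End_A(V)\oplus\Hom_B(V,N)$.
\end{lemma}

\noindent{\it Proof.} If $m=0$, then $H\cap\SL$ acts trivially on $E$. Since $G=H\cdot\SL$, we can take for $V$ the extension of $E$ on which $\SL$ acts trivially.

Let $m>0$. We take $V:=\soc_AM$, which is stable under the right action of $S$. Let $\pi$ be the restriction to $V$ of the projection $M\to E$ in (\ref{mackey}). By Frobenius reciprocity, composition with $\pi$ is a bijection
\[
\End_A(V)=\Hom_A(V,M)\to\Hom_B(V,E).
\]
This proves (3).

The surjectivity of $\pi$ and the first sentence of (2) can be checked over $\F_q$, since socles commute with this extension of scalars. There $M$ becomes a direct sum of modules $\Ind\chi$. Twisting by an automorphism of $\F_q$ preserves levels, so it suffices to describe the socle of $\Ind\chi$ when $a(\chi)\equiv-m$.

Let $G$ act on the forms of degree $m$ in the standard basis $x,y$ of $\F_q^2$. Thus $P$ fixes $x$ and sends $y$ to $y+\lambda x$ with $\lambda\in\F_q$. After tensoring with a character of $G/\SL$, we may assume that $T$ acts on $y^m$ by $\chi$, and hence on $x^m$ by ${}^w\chi$. The other monomials $x^{m-i}y^i$ afford characters of level at most $|m-2i|<m$.

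A polynomial in one variable of degree less than $q$ which is invariant under translation by $\F_q$ is constant. So $x^m$ spans the $P$-fixed forms. Every non-zero submodule therefore contains $x^m$, and the submodule $L$ generated by $x^m$ is simple, with $H$-socle ${}^w\chi$. It contains $y^m=wx^m$ up to a scalar, so $2\leq\dim L\leq m+1<q$. The coefficient of $y^m$ is a surjective $H$-map $L\to\chi$ which kills $x^m$, and it corresponds to an embedding $L\subseteq\Ind\chi$.

We claim that $L$ is the whole socle of $\Ind\chi$. As in (\ref{mackey}), $\Res\Ind\chi$ is the direct sum of $\chi$ and an indecomposable projective module of dimension $q$. Its space of $P$-fixed points has dimension $2$ and contains a generator of $\Ind\chi$. If $L'\neq L$ were another simple submodule, then $L\oplus L'$ would contain this space, and so would equal $\Ind\chi$. The Krull--Schmidt theorem would give $\dim L\in\{1,q\}$, which is false. The claim follows, and with it the surjectivity of $\pi$ and the first sentence of (2).

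Finally, $V$ is semisimple, and each of its simple $A$-submodules meets $\soc_BV\subseteq N$ non-trivially. So $N$ generates $V$. $\hfill\square$

\begin{lemma}\label{W}
Let $W$ be the kernel of the multiplication map $\Ind V\to V$.

\noindent{\rm (1)}. $\Ind V\cong V\oplus W$, and $W$ is a projective $A$-module.

\noindent{\rm (2)}. If $m>0$, then $\Ind\pi$ maps $W$ onto $M$.
\end{lemma}

\noindent{\it Proof.} (1). Since $|G:H|\equiv1\pmod p$, the map $v\mapsto\sum_{gH}g\otimes g^{-1}v$ is a section. Also $\Res W\cong\Res\Ind V/(1\otimes V)\cong\F_p[HwH]\otimes_BV$ is projective, and $H$ contains a Sylow $p$-subgroup of $G$.

(2). As $N$ generates $V$, we have $\Ind V=W+\Ind N$. $\hfill\square$

\section{Proof of Theorem \ref{main2}}\label{s5}

Let $m\geq0$ be an integer. We call an admissible complex $X=A\oplus R$ {\it $m$-good} if the following conditions hold.

\medskip\noindent(a). $R\otimes_BY=0$ for every simple $B$-module $Y$ of level at least $m$.

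\noindent(b). $\Hom_A(R,Z)=0$ for every $A$-module $Z$ whose simple $B$-submodules all have level at least $m$.

\noindent(c). $D(X)\otimes_BY$ is acyclic for every simple $B$-module $Y$ of level less than $m$.

\begin{proposition}\label{step}
If there is an $m$-good complex, then there is an $(m+1)$-good complex.
\end{proposition}

Theorem \ref{main2} follows at once. Indeed, $A$ is $0$-good, so there is a $q$-good complex $X$. All levels are less than $q$, so $D(X)=D(X)\otimes_BB$ is acyclic by (c).

To prove the proposition, let $X$ be $m$-good. If $m$ is not a level, then $X$ is already $(m+1)$-good. So we assume that $m$ is a level, and use the notation of Sections \ref{s3} and \ref{s4}.

\subsection{The complex $U$}

By Lemma \ref{V} and (\ref{mackey}), condition (b) applies to $V$, $M$ and $\bar M$. Hence (a) and (b) give
\begin{equation}\label{untouched}
\Phi E=M,\qquad\Phi\bar E=\bar M,\qquad\Psi Z=\Res Z\quad\text{for }Z\in\{V,M,\bar M\}.
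\end{equation}
In particular, (\ref{defect}) and (\ref{mackey}) show that
\begin{equation}\label{DE}
D\otimes_BE\cong B\bar f,\qquad D\otimes_B\bar E\cong Bf .
\end{equation}
We write $\Phi V$ for $\Phi(\Res V)=\Phi\Psi V$. The counit of adjunction is a map $\varepsilon:\Phi V\to V$ of complexes of $(A,S)$-bimodules, and we define
\[
U:=\ker\varepsilon .
\]

As a graded module, $\Phi V=\Ind V\oplus(R\otimes_BV)$, and the terms of $R\otimes_BV$ are projective. For $Z$ as in (b) we have $\Hom_A(R\otimes_BV,Z)=0$ by adjunction, and then $\Hom_A(Z,R\otimes_BV)=0$ by (\ref{duality}). Take $Z=V$. It follows that $\varepsilon$ vanishes on $R\otimes_BV$, and that the section $V\to\Ind V$ of Lemma \ref{W} is a chain map into $\Phi V$. On $\Ind V$, the map $\varepsilon$ is multiplication. Therefore
\begin{equation}\label{split}
\Phi V=V\oplus U
\end{equation}
as complexes of $A$-modules, and $U=W\oplus(R\otimes_BV)$ as a graded module. So the terms of $U$ are projective $A$-modules. Moreover, for every $Z$ as in (b),
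\begin{equation}\label{UW}
\Hom_A(U,Z)=\Hom_A(W,Z),\qquad\Hom_A(Z,U)=\Hom_A(Z,W),
\end{equation}
both complexes being concentrated in degree $0$.

\begin{lemma}\label{key}
For every $B$-module $Y$, the complexes $\Hom_A(\Phi Y,U)$ and $\Hom_A(U,\Phi Y)$ have cohomology only in degree $0$. Its dimension is $\dim fY+\dim\bar fY$ if $m>0$, and $\dim fY$ if $m=0$.
\end{lemma}

\noindent{\it Proof.} By the triangle identity, the unit $V\to\Psi\Phi V$ is a section of $\Psi\varepsilon$. Hence $\Psi U\cong D\otimes_BV$ by (\ref{defect}).

Suppose that $m>0$. Then $\Res V$ has a filtration with factors $\bar E$, $N/\soc_BV$ and $E$. By (c), the functor $D\otimes_B-$ takes the middle factor to an acyclic complex. By (\ref{DE}), it takes the other two to $Bf$ and $B\bar f$. So the cohomology of $\Psi U$ is $Bf\oplus B\bar f$, in degree $0$. Since the terms of $\Psi U$ are projective, $\Psi U$ is homotopy equivalent to $Bf\oplus B\bar f$. If $m=0$, then $\Res V=E$ and $f=\bar f$, so $\Psi U\cong Bf$.

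Now use $\Hom_A(\Phi Y,U)\cong\Hom_B(Y,\Psi U)$, together with (\ref{hull}) and (\ref{duality}). $\hfill\square$

\medskip Let $u:U\to M$ be the restriction of $\Phi\pi:\Phi V\to\Phi E=M$, and let $C:=\cone(u)$.

\begin{lemma}\label{C}
We have $h(C,C)\leq\dim E$. If $f\neq\bar f$, then $h(C,\bar M)=h(\bar M,C)=0$.
\end{lemma}

\noindent{\it Proof.} If $m=0$, then $f=\bar f$ and $\pi$ is an isomorphism. By (\ref{split}), $C$ is homotopy equivalent to $V$, so $h(C,C)=\dim\End_A(V)=\dim E$.

Let $m>0$. Put $d:=\dim E$ and $d':=\dim Sf\bar f=\dim\Hom_B(E,\bar E)$. Adjunction gives a bijection $\End_B(V)\to[\Phi V,V]$, $g\mapsto\varepsilon\circ\Phi g$. It takes $\End_A(V)$ onto the maps which factor through $\varepsilon$. By (\ref{split}) and Lemma \ref{V} (3), it therefore induces a bijection
\begin{equation}\label{UV}
\Hom_B(V,N)\to[U,V],\qquad g\mapsto(\varepsilon\circ\Phi g)|_U .
\end{equation}
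Since $V$ has the quotient $E$ and $N$ has the submodule $\bar E$, we get $\dim[U,V]\geq d'$.

We show next that $u_*:[U,U]\to[U,M]$ is surjective. Let $\alpha\in[U,M]$. By Lemma \ref{key} we have $H^1\Hom_A(U,\Phi N)=0$, so $\alpha=\Phi\pi\circ\beta$ for a chain map $\beta:U\to\Phi V$. By (\ref{UV}) there is $g:V\to N$ with $\varepsilon\beta=(\varepsilon\circ\Phi g)|_U$; this is an equality of chain maps, by (\ref{UW}). Then $\beta':=\beta-(\Phi g)|_U$ takes values in $U$. As $\pi g=0$, we have $u\beta'=\alpha$.

By Lemma \ref{key} and (\ref{split}), the other hypotheses of Lemma \ref{cone} also hold. Lemmas \ref{key} and \ref{V} (2), with (\ref{hull}) and (\ref{mackey}), give
\[
\dim[U,M]=\dim[M,M]=d+d',\qquad\dim[U,\Phi V]=2(d+d').
\]
Hence $\dim[U,U]=\dim[U,\Phi V]-\dim[U,V]\leq2d+d'$, and Lemma \ref{cone} yields
\[
h(C,C)\leq(2d+d')+(d+d')-2(d+d')=d .
\]

Finally, suppose that $f\neq\bar f$, so that $f\bar f=0$. By (\ref{UW}), the complexes $\Hom_A(C,\bar M)$ and $\Hom_A(\bar M,C)$ have two terms each, with differentials
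\[
u^*:[M,\bar M]\to[U,\bar M],\qquad u_*:[\bar M,U]\to[\bar M,M]
\]
up to sign. All four spaces have dimension $d$, by Lemma \ref{key}, (\ref{hull}) and (\ref{mackey}). The first map is injective, since $u(W)=M$ by Lemma \ref{W} (2). By (\ref{UW}) and Frobenius reciprocity, the second is the map
\[
\Hom_B(\bar E,W)\to\Hom_B(\bar E,E\oplus B\bar f)
\]
induced by the surjection $W\to M$. It is surjective, since every map $\bar E\to E\oplus B\bar f$ has image in the projective summand $B\bar f$. So both maps are bijective. $\hfill\square$

\subsection{The complex $X'$}

The surjection $Bf\to E$ induces a surjection $Xf=\Phi(Bf)\to\Phi E=M$ of complexes of $(A,S)$-bimodules, with kernel $\Phi(J(B)f)$. By Lemma \ref{key} we have $H^1\Hom_A(U,\Phi(J(B)f))=0$. Hence $u$ lifts to a chain map $\tilde u:U\to Xf$. After averaging over the $p'$-group $T$, we may assume that $\tilde u$ is right $S$-linear. Define
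\[
X':=\cone\big(U\otimes_SB\to X,\quad x\otimes y\mapsto\tilde u(x)y\big).
\]

\noindent{\it Proof of Proposition \ref{step}.} We show that $X'$ is $(m+1)$-good. Since $T$ is a $p'$-group, each term of $U\otimes_SB$ is a direct summand of the corresponding term of $U\otimes_{\F_p}B$, and so is a projective bimodule. Thus $X'$ is admissible, with $R':=R\oplus(U\otimes_SB)[1]$.

Condition (a) holds because $U=Uf$. For (b), let $Z$ be an $A$-module whose simple $B$-submodules all have level greater than $m$. The composition factors of $\Res V$ have level at most $m$, so $\Hom_A(\Ind V,Z)=\Hom_B(V,Z)=0$. Then $\Hom_A(U,Z)=0$ by (\ref{UW}) and Lemma \ref{W} (1), and hence $\Hom_A(R',Z)=0$.

It remains to prove (c). Put $\Phi':=X'\otimes_B-$. By Lemma \ref{criterion}, we must show that
\begin{equation}\label{goal}
h(\Phi'Y,\Phi'Y')\leq\dim\Hom_B(Y,Y')
\end{equation}
for all simple $B$-modules $Y$ and $Y'$ such that $Y'$ has level at most $m$.

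For simple $Y$, the complex $\Phi'Y$ is the cone of a map $U\otimes_SY\to\Phi Y$, where $U\otimes_SY$ is a direct summand of $U$. If $Y$ does not have level $m$, then $U\otimes_SY=0$, and both $\Hom_A(U,\Phi Y)$ and $\Hom_A(\Phi Y,U)$ are acyclic by Lemma \ref{key}. Consequently
\[
h(\Phi'Y,\Phi'Y')=h(\Phi Y,\Phi Y')\qquad\text{unless both $Y$ and $Y'$ have level $m$.}
\]
If $Y'$ has level less than $m$, then (\ref{goal}) follows from Lemma \ref{criterion} and condition (c) for $X$. If $Y'$ has level $m$ and $Y$ does not, then (\ref{untouched}) and (\ref{mackey}) give
\[
h(\Phi Y,\Phi Y')=\dim\Hom_B(Y,\Res\Ind Y')=0 .
\]

We are left with the case where both have level $m$. Both sides of (\ref{goal}) are additive, and the opposite inequality holds for simple modules by Lemma \ref{criterion}. So it is enough to check (\ref{goal}) for $Y,Y'\in\{E,\bar E\}$. By construction $\Phi'E=C$, so the pair $(E,E)$ is covered by Lemma \ref{C}. This finishes the proof if $f=\bar f$. If $f\neq\bar f$, then $\Phi'\bar E=\bar M$, and Lemma \ref{C} also covers the pairs $(E,\bar E)$ and $(\bar E,E)$. For the last pair, (\ref{mackey}) and (\ref{hull}) give
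\[
h(\bar M,\bar M)=\dim\Hom_B(\bar E,\bar E\oplus Bf)=\dim\End_B(\bar E).
\]
This proves the proposition, and hence Theorems \ref{main2} and \ref{main}. $\hfill\square$

\end{document}
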